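\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal charge pumping through quantum dot chains via tunnel couplings that are never switched off}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the exact optimum for adiabatic pumping through a Coulomb-blockaded chain of $N$ quantum dots in the sequential-tunneling regime. The levels and the lead couplings are fixed, and the interdot couplings vary between arbitrary nonzero bounds. One cycle is optimal for every chain: raise the couplings one by one from left to right, then lower them in the same order. At zero temperature it gives the largest charge per loading and the smallest Fano factor, whatever the phonon relaxation rates. The on/off ratio of the couplings limits the accuracy of three dots, but not of four. For random levels of any bounded strength and any on/off ratio above one, the smallest possible error decays as $\exp(-2\Lambda N)$, where $\Lambda$ is a Lyapunov exponent. This exponent is reached with a period and an inverse temperature polynomial in $N$.
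\end{abstract}

\maketitle

A single-electron pump moves one electron per period between two unbiased reservoirs, and its quality is measured by how rarely it fails to do so. Most pumps shift the levels of one or more islands with gate voltages \cite{pothier,pekola}, or modulate the barriers to the leads \cite{kaestner,litzba}.

Renzoni and Brandes \cite{rb} proposed to drive only the two inner tunnel couplings of a triple dot. They found numerically that a sequence of level crossings and anticrossings transfers about one electron per cycle. The crossings, however, exist only where a coupling vanishes. With a residual coupling they have to be passed by Landau--Zener tunneling, and, as these authors noted, the pumped charge disappears in the slow limit. It also disappears under strong relaxation. The later dark-state schemes \cite{greentree,huneke} again carry the electron in an excited state, and in a triple dot their transfer is complete only if the ratio of the couplings diverges.

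A finite modulation is sufficient in Thouless pumps \cite{thouless}, which can be driven by the hoppings alone \cite{kraus} and have exponentially small finite-size corrections \cite{li}. Their quantization rests on a filled band and breaks down in strong disorder \cite{wauters}. Random offset charges also spoil pumping by a traveling potential wave in arrays of islands \cite{zorin}. In a disordered wire, nearly quantized pumping can be recovered by encircling a transmission resonance of the particular sample \cite{chern}. Closest to our work is the loading/unloading picture \cite{levinson,kae}, which gives the charge pumped along a prescribed contour in terms of the partial widths of a level at the Fermi energy. The driving has been optimized for one or two dots \cite{strass,potanina,impens}, but we know of no solution for a chain.

In this work, we solve the optimization problem for chains of any length, with arbitrary fixed levels and arbitrary nonzero bounds on each coupling. All dot levels lie above the Fermi energy. Strong bonds pull the {\em ground} orbital below it and carry the electron across, so that no level crossing is needed and relaxation does no harm. The optimal cycle turns out to be independent of the levels, the lead couplings and the Fermi energy. We compute its error, which no other adiabatic cycle can improve on, and show that it falls exponentially with the length, with no threshold in the disorder or in the depth of the modulation.

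As in Ref.~\cite{rb}, we ignore spin and let the charging energy exclude a second additional electron. The chain is either empty or holds one electron, with Hamiltonian
\begin{equation}
H=\sum_{j=1}^{N}E_j|j\rangle\langle j|-\sum_{j=1}^{N-1}T_j\bigl(|j\rangle\langle j+1|+|j+1\rangle\langle j|\bigr).
\label{ham}
\end{equation}
The $E_j$ are constant, and the couplings obey
\begin{equation}
0<a_j\le T_j(t)\le b_j .
\label{box}
\end{equation}
We call a bond {\em weak} if $T_j=a_j$ and {\em strong} if $T_j=b_j$. Undriven bonds ($a_j=b_j$) are allowed, but at least two bonds are driven. A cycle is a closed, piecewise continuously differentiable path $T(t/\tau)$ in the box (\ref{box}), with period $\tau$.

We begin with the isolated chain. Since $H$ is tridiagonal with nonzero couplings, its eigenvalues $\lambda_0<\lambda_1<\dots$ are simple, and its real normalized eigenvectors $\phi_k$ do not vanish on dots $1$ and $N$. The ground orbital $\psi\equiv\phi_0$ can be chosen positive. Its energy $\lambda\equiv\lambda_0$ decreases strictly in each coupling, because $\partial\lambda/\partial T_j=-2\psi_j\psi_{j+1}$. It ranges from $\lambda_{\max}$ (all bonds weak) to $\lambda_{\min}$ (all bonds strong).

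The {\em sweep} is the following cycle. Start with all bonds weak. In the rising half, raise $T_1$ to $b_1$, then $T_2$ to $b_2$, and so on. In the falling half, lower $T_1$ to $a_1$, then $T_2$ to $a_2$, and so on. Each energy $\epsilon\in[\lambda_{\min},\lambda_{\max}]$ is attained at exactly one point $T^+(\epsilon)$ of the rising half and one point $T^-(\epsilon)$ of the falling half. Which lead the ground orbital communicates with will be decided by
\begin{equation}
\chi=\psi_1/\psi_N .
\end{equation}

(I) {\em Among all couplings in the box (\ref{box}) with $\lambda=\epsilon$, the ratio $\chi$ has its unique maximum at $T^+(\epsilon)$ and its unique minimum at $T^-(\epsilon)$.}

To prove this, we write the eigenvalue equation as
\begin{equation}
E_j-\lambda=T_{j-1}\frac{\psi_{j-1}}{\psi_j}+T_j\frac{\psi_{j+1}}{\psi_j},\qquad T_0=T_N=0,
\label{eig}
\end{equation}
and vary it at fixed $\lambda$. For later use we let the levels vary too. Define
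\[
c_j=T_j\psi_j\psi_{j+1},\quad u_j=\delta\psi_j/\psi_j,\quad y_j=2\psi_j\psi_{j+1}\,\delta T_j,\quad z_j=-\psi_j^2\,\delta E_j .
\]
The condition $\delta\lambda=0$ reads $\sum y_j+\sum z_j=0$. With $J_j=c_j(u_j-u_{j+1})$ and $J_0=y_0=0$, the variation of Eq.~(\ref{eig}), multiplied by $\psi_j^2$, is
\[
J_j-J_{j-1}=\tfrac12(y_{j-1}+y_j)+z_j .
\]
Hence $J_m=\sum_{j<m}y_j+y_m/2+\sum_{j\le m}z_j$. Since $\delta\ln\chi=u_1-u_N=\sum_mJ_m/c_m$, we obtain
\begin{equation}
\delta\ln\chi=\sum_{j=1}^{N-1}\frac{R_j+R_{j+1}}{2}\,y_j+\sum_{j=1}^{N}R_jz_j,
\qquad R_j=\sum_{m=j}^{N-1}\frac1{c_m}.
\label{var}
\end{equation}
All $c_m$ are positive, so $R_1>R_2>\dots>R_N=0$ for any levels and couplings.

Now let $z_j=0$, and suppose that $T_i<b_i$ and $T_k>a_k$ for some $i<k$. By the implicit function theorem we can raise $T_i$ and lower $T_k$ at fixed $\lambda$. Then $y_i=-y_k>0$, and Eq.~(\ref{var}) shows that $\chi$ increases. A maximum exists by compactness, and it can contain no such pair of bonds. Thus all bonds to the right of the first one that is not strong are weak. Such a point lies on the rising half and is therefore $T^+(\epsilon)$. In the same way, a minimum contains no pair $i<k$ with $T_i>a_i$ and $T_k<b_k$, so it is $T^-(\epsilon)$. This proves (I).

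We denote the two extreme values by $\chi_\pm(\epsilon)$. For $\lambda_{\min}<\epsilon<\lambda_{\max}$ we have $\chi_+>\chi_-$, because at $T^+$ the first and the last driven bond form a pair that is forbidden at a minimum.

A real gate that opens bond $j$ also tends to lower $E_j$ and $E_{j+1}$. Statement (I) survives any smooth cross talk of this form. The contribution of gate $j$ to Eq.~(\ref{var}) is then its contribution to $-\delta\lambda$ times a weighted mean of $R_j$, $(R_j+R_{j+1})/2$ and $R_{j+1}$. This mean lies strictly between $R_{j+1}$ and $R_j$, so it still decreases with $j$, and the proof is unchanged.

Next we attach dots $1$ and $N$ to two leads, with constant tunnel rates $\Gamma_L$ and $\Gamma_R$. The leads have the same chemical potential $\mu\in(\lambda_{\min},\lambda_{\max})$ and the same Fermi function $f(\epsilon)=[1+e^{\beta(\epsilon-\mu)}]^{-1}$. When the level widths and the driving rate are small on the scale of the level spacing, the populations $\Pi_k$ of the instantaneous orbitals obey the master equation \cite{davies}
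\begin{equation}
\dot\Pi_k=\gamma_k\bigl[f_k\Pi_e-(1-f_k)\Pi_k\bigr]+\sum_{l\ne k}\bigl(W_{kl}\Pi_l-W_{lk}\Pi_k\bigr).
\label{master}
\end{equation}
Here $\Pi_e=1-\sum_k\Pi_k$ refers to the empty chain, $f_k=f(\lambda_k)$, and
\[
\gamma_k=\gamma_k^L+\gamma_k^R,\qquad \gamma_k^L=\Gamma_L\phi_k(1)^2,\qquad\gamma_k^R=\Gamma_R\phi_k(N)^2 .
\]
No direction of tunneling is imposed: either lead can fill or empty any orbital. The phonon rates $W_{kl}\ge0$ are arbitrary continuously differentiable functions of the couplings, subject to detailed balance, $W_{kl}e^{-\beta\lambda_l}=W_{lk}e^{-\beta\lambda_k}$. We write $W$ for an upper bound on $\sum_{k>0}W_{0k}$. All transport statements below are exact consequences of Eq.~(\ref{master}).

Let $n$ be the net number of electrons that enter from the left lead in one cycle, and let $Q=\langle n\rangle$. The fraction of the ground-orbital width that belongs to the left lead,
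\begin{equation}
w=\frac{\gamma_0^L}{\gamma_0}=\frac{\Gamma_L\chi^2}{\Gamma_L\chi^2+\Gamma_R},
\label{w}
\end{equation}
increases with $\chi$. By (I), its extreme values at $\lambda=\epsilon$ are $w_\pm(\epsilon)=w(T^\pm(\epsilon))$. We abbreviate $w_\pm=w_\pm(\mu)$.

Consider a cycle on which $\lambda=\mu$ at finitely many instants, and let $M$ be the number of downward crossings. We take $M\ge1$, since at zero temperature the chain would otherwise end up permanently empty or permanently occupied. The second case is the one met in Ref.~\cite{rb}, where $\mu$ lies above the lowest dot level.

(II) {\em At zero temperature, for $\tau\to\infty$ and arbitrary relaxation rates, every such cycle satisfies}
\begin{subequations}
\label{opt}
\begin{align}
|Q|&\le M\,(w_+-w_-),\label{opta}\\
{\rm Var}\,n&\ge\frac{w_+(1-w_+)+w_-(1-w_-)}{w_+-w_-}\,|Q|,\label{optb}\\
{\rm Prob}(n=1)&\le\max\bigl\{\tfrac12,\;w_+(1-w_-)\bigr\}.\label{optc}
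\end{align}
\end{subequations}
{\em The sweep has $M=1$, gives equality in (\ref{opta}) and (\ref{optb}), and has ${\rm Prob}(n=1)=w_+(1-w_-)$.}

We first find the distribution of $n$, starting the cycle at an instant with $\lambda>\mu$. The rates $\gamma_k$ have a positive lower bound $\gamma_*$ on the compact box. While $\lambda>\mu$, all orbitals lie above $\mu$, and the chain empties with probability tending to one.

During a sufficiently small fraction $\sigma$ of the period after a downward crossing, only the ground orbital lies below $\mu$. It is filled in this time with probability at least $1-e^{-\gamma_*\sigma\tau}$. Letting $\tau\to\infty$ and then $\sigma\to0$, we see that the electron comes from the left with a probability equal to the value of $w$ at the crossing. No term of Eq.~(\ref{master}) removes it from the ground orbital before the next upward crossing. There it leaves to the left with probability $w$, by the same argument. Therefore
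\begin{equation}
n=\sum_{i=1}^M(A_i-B_i),
\label{bern}
\end{equation}
where the $A_i,B_i\in\{0,1\}$ are independent and their means are the values of $w$ at the crossings. The average of Eq.~(\ref{bern}) is the loading/unloading formula of Ref.~\cite{kae}. By (I), all the means lie in $[w_-,w_+]$, and the sweep has $\langle A_1\rangle=w_+$, $\langle B_1\rangle=w_-$. This gives (\ref{opta}) and the claims about the sweep.

For $x>y$ we have the identity
\[
\frac{x(1-x)+y(1-y)}{x-y}=1-(x-y)+\frac{2y(1-x)}{x-y}.
\]
The right side decreases in $x$ and increases in $y$, so it is smallest at $x=w_+$, $y=w_-$. We apply this to the larger and the smaller mean of each pair $A_i,B_i$ and sum over $i$, which gives (\ref{optb}).

For (\ref{optc}), assign to each $A_i$ and $B_i$ its more likely value, and let $n_0$ be the resulting value of $n$. Suppose $n_0\ne1$. The probability of $n=1$ is affine in the probability of each less likely value, so it is largest when each of these is $0$ or $1/2$. If all are $0$, it vanishes. Otherwise one variable is a fair coin, and no value of $n$ has probability above $1/2$. Suppose instead $n_0=1$. Then some $A_i$ has mean $x\ge1/2$ and some $B_j$ has mean $y\le1/2$. Conditioning on the other variables bounds ${\rm Prob}(n=1)$ by the largest of $x(1-y)$, $xy+(1-x)(1-y)$ and $(1-x)y$. The first is at most $w_+(1-w_-)$, and the other two are at most $1/2$. This proves (II).

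Short chains can now be settled completely. Put $K=\chi_+(\mu)/\chi_-(\mu)$. By Eq.~(\ref{w}), the charge $w_+-w_-$ is largest for $\Gamma_R/\Gamma_L=\chi_+\chi_-$, where it equals $(K-1)/(K+1)$. For a triple dot, Eq.~(\ref{eig}) gives $\chi=(T_1/T_2)(E_3-\mu)/(E_1-\mu)$ at $\lambda=\mu$. In terms of the on/off ratios $r_j=b_j/a_j$, every triple dot and every cycle thus obey
\begin{equation}
\frac{|Q|}{M}\le\frac{r_1r_2-1}{r_1r_2+1}.
\label{triple}
\end{equation}
The bound is reached when both corners $(b_1,a_2)$ and $(a_1,b_2)$ have $\lambda=\mu$, that is, when
\[
\frac{b_1^2-a_1^2}{E_1-\mu}=\frac{b_2^2-a_2^2}{E_3-\mu}>0,\qquad
E_2-\mu=\frac{b_1^2}{E_1-\mu}+\frac{a_2^2}{E_3-\mu}.
\]
For $r_1=r_2$, the value (\ref{triple}) is the one found in Ref.~\cite{kae} for a single level whose lead couplings follow a square contour.

One more dot removes this limit, still with only two driven bonds. Let $T_1,T_3\in[a,b]$, keep $T_2$ fixed, and take $E_1=E_4=\mu+x$ and $E_2=E_3=\mu+y$. For any $x>0$ there is a $y>b^2/x$ with $(y-a^2/x)(y-b^2/x)=T_2^2$. At the couplings $(b,T_2,a)$, Eq.~(\ref{eig}) then has a positive solution with $\lambda=\mu$, and
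\begin{equation}
\chi_+=\frac1{\chi_-}=\frac{b}{a}\,\frac{y-a^2/x}{T_2}>\frac{b\,(b^2-a^2)}{a\,T_2\,x}.
\end{equation}
For $\Gamma_L=\Gamma_R$ the error $1-Q=2/(1+\chi_+^2)$ is $O(x^2)$, however close $b/a$ is to one. The price is a small level spacing, since the trial space spanned by $|1\rangle$ and $|4\rangle$ gives $\lambda_1\le\mu+x$. Long chains will do much better in this respect.

Before turning to them, we relax the assumptions of zero temperature and slow driving, one at a time. For a given cycle, let $g$ be the minimum of $\lambda_1-\lambda_0$, and let $L=\oint\|dH\|$ be the length of the cycle in operator norm.

(III) {\em For finite $\beta$ and $\tau\to\infty$, the charge pumped in the periodic state satisfies}
\begin{equation}
\Bigl|Q-\oint w\,df(\lambda)\Bigr|\le\beta L\,\bigl(5N+W/\gamma_*\bigr)\,e^{-\beta g}.
\label{thermal}
\end{equation}
{\em If $\lambda$ falls and rises once per cycle, then}
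\begin{equation}
\oint w\,df(\lambda)\le\int_{\lambda_{\min}}^{\lambda_{\max}}\bigl[w_+(\epsilon)-w_-(\epsilon)\bigr]\bigl[-f'(\epsilon)\bigr]\,d\epsilon ,
\label{thermalopt}
\end{equation}
{\em with equality for the sweep.}

Equation (\ref{thermalopt}) follows from (I), by using $w\le w_+(\lambda)$ while $\lambda$ falls and $w\ge w_-(\lambda)$ while it rises. To obtain Eq.~(\ref{thermal}) we decompose the current in a way familiar from stochastic pumps \cite{rahav}. Let $h_k\in[0,1]$ be the probability that, at frozen couplings, an electron in orbital $k$ eventually leaves to the left. It obeys
\begin{equation}
(1-f_k)(\gamma_kh_k-\gamma_k^L)=\sum_{l\ne k}W_{lk}(h_l-h_k).
\label{back}
\end{equation}
With $v_k=e^{-\beta(\lambda_k-\mu)}\Pi_e-\Pi_k$, the particle current from the left lead is $\sum_k\gamma_k^L(1-f_k)v_k$. Detailed balance turns Eq.~(\ref{master}) into
\[
\dot\Pi_k=\gamma_k(1-f_k)v_k+\sum_{l\ne k}(W_{lk}v_k-W_{kl}v_l).
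\]
Together with Eq.~(\ref{back}), this shows that the current equals $\sum_kh_k\dot\Pi_k$ at any speed.

At finite $\beta$, every orbital empties at a rate bounded below, so differences between solutions of Eq.~(\ref{master}) decay at a rate independent of $\tau$. The periodic solution is therefore within $O(1/\tau)$ of the instantaneous Gibbs populations $\pi_k$. Integrating by parts, we find $Q\to\oint\sum_kh_k\,d\pi_k$.

Let $S=\sum_{k>0}\pi_k\le Ne^{-\beta g}$, so that $\pi_0=(1-S)f_0$. Since $|d\lambda_k|\le\|dH\|$, we have
\[
|d\pi_k|\le2\beta\pi_k\|dH\|,\qquad |df_0|\le\beta f_0(1-f_0)\|dH\| .
\]
Hence $\sum_{k>0}|d\pi_k|+|d(\pi_0-f_0)|\le5\beta S\|dH\|$. Moreover, Eq.~(\ref{back}) for $k=0$ gives $(1-f_0)|h_0-w|\le We^{-\beta g}/\gamma_*$, and so $|h_0-w|\,|df_0|\le\beta We^{-\beta g}\|dH\|/\gamma_*$. Adding the two estimates proves Eq.~(\ref{thermal}).

The path of the sweep remains optimal when the driving is not slow compared with the tunneling to the leads, as long as the excited orbitals can be ignored. Equation (\ref{master}) then reduces to $\dot p=\gamma_0[f(\lambda)-p]$ for $p=\Pi_0$, and $Q=\oint w\,dp$. We keep $\beta$ finite and define
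\[
\overline w_+(p)=\max_{f(\epsilon)\ge p}w_+(\epsilon),\qquad
\overline w_-(p)=\min_{f(\epsilon)\le p}w_-(\epsilon),
\]
\begin{equation}
Q_*=\int_{f(\lambda_{\max})}^{f(\lambda_{\min})}\bigl[\overline w_+(p)-\overline w_-(p)\bigr]\,dp .
\end{equation}

(IV) {\em In this two-state equation, every path and timing for which the periodic solution rises and falls $M$ times gives $Q\le MQ_*$. The sweep, suitably timed, comes arbitrarily close to $Q_*$.}

Indeed, $\dot p>0$ requires $f(\lambda)>p$, and then $w\le\overline w_+(p)$ by (I). Likewise, $\dot p<0$ implies $w\ge\overline w_-(p)$. The periodic solution stays in the range of integration and crosses each value equally often in the two directions, at most $M$ times each. Since $\overline w_+\ge\overline w_-$, the bound follows.

To approach it, divide the range by a fine grid $q_0<\dots<q_m$. For $1\le i\le m-2$, raise $p$ from $q_i$ to $q_{i+1}$ by waiting at the first point of the rising half that maximizes $w$ subject to $f(\lambda)\ge q_{i+2}$. This takes a finite time. The constraint selects ever shorter final segments of the rising half, so the waiting points occur in the order of the sweep. Lower $p$ back to $q_1$ in the same manner on the falling half. As the travel time between waiting points becomes short compared with $1/\gamma_0$, the charge tends to a Riemann sum for the monotone functions $\overline w_\pm$, which converges to $Q_*$.

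We now show that long chains pump accurately however weak the modulation and however strong the disorder. Let all bonds have the same bounds $a<b$. Let the $E_j$ be independent and identically distributed in $[0,V]$, with the zero of energy at the bottom of the support. For large $N$, the interval $(\lambda_{\min},\lambda_{\max})$ approaches $(-2b,-2a)$, and we fix any $\mu$ in this window.

Denote by $H_a$ the chain with all bonds weak. Its eigenvalues lie in $[-2a,V+2a]$, and their distribution converges almost surely to a nonrandom density of states $\nu$ \cite{pastur}. For $\epsilon<-2a$ we therefore have
\begin{equation}
\Lambda(\epsilon)\equiv\lim_{N\to\infty}\frac1N\ln\det\frac{H_a-\epsilon}{a}=\int\ln\frac{\epsilon'-\epsilon}{a}\,d\nu(\epsilon').
\label{lyap}
\end{equation}
The convergence is locally uniform, because the logarithm has a bounded derivative away from the spectrum. By the Thouless formula \cite{pastur}, $\Lambda$ is the Lyapunov exponent of $H_a$.

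(V) {\em For any $V$, any $b/a>1$ and any fixed $\Gamma_L/\Gamma_R$, the sweep has, almost surely and in the limit considered in (II),}
\begin{equation}
{\rm Prob}(n\ne1)=e^{-2N\Lambda(\mu)+o(N)},\qquad \Lambda(\mu)\ge{\rm arccosh}\frac{|\mu|}{2a}>0 .
\label{exp}
\end{equation}
{\em The same asymptotics hold for $1-Q$. For large $N$, no cycle covered by (II) has a smaller error probability.}

Choose $\delta>0$ with $I=[\mu-\delta,\mu+\delta]\subset(-2b,-2a)$. Choose an integer $s$ and $\eta>0$ such that $\eta-2b\cos[\pi/(s+1)]<\mu-\delta$. Call a block of $s$ consecutive dots {\em low} if all its levels are at most $\eta$; this has a probability $P>0$. If the bonds inside a low block are strong, the variational principle gives $\lambda<\mu-\delta$.

A given stretch of $\ell$ bonds contains no low block with probability at most $(1-P)^{\lfloor\ell/s\rfloor}$. This is below $N^{-3}$ for $\ell=\lceil C\ln N\rceil$ with a large enough constant $C$. By the union bound and the Borel--Cantelli lemma, almost surely and for all large $N$,
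\begin{equation}
\text{any $\ell$ consecutive strong bonds force } \lambda<\mu-\delta .
\label{run}
\end{equation}
In particular, for $\epsilon\in I$ all bonds $j>\ell$ are weak at $T^+(\epsilon)$.

We need two facts about $\psi$. First, $\lambda\ge-2b$, so Eq.~(\ref{eig}) gives
\begin{equation}
\psi_{j\pm1}/\psi_j\le D\equiv(V+2b)/a .
\label{harnack}
\end{equation}
Second, let $\lambda=\epsilon=-2a\cosh\kappa$ with $\kappa>0$. Let $d_j$ be the determinant of $(H_a-\epsilon)/a$ restricted to dots $j,\dots,N$. It obeys
\[
d_j=\frac{E_j-\epsilon}{a}\,d_{j+1}-d_{j+2},\qquad d_{N+1}=1,\quad d_{N+2}=0 ,
\]
and induction gives $e^\kappa\le d_j/d_{j+1}\le D$. This proves the lower bound on $\Lambda$. On weak bonds Eq.~(\ref{eig}) is the same recursion, so
\begin{equation}
\psi_j/\psi_N=d_{j+1}\quad\text{if bonds $j,\dots,N-1$ are weak.}
\label{tail}
\end{equation}

Using Eq.~(\ref{tail}) at $j=\ell+1$ and Eq.~(\ref{harnack}) on the first $\ell$ bonds, we find $\ln\chi_+=\ln d_1+O(\ell)$. The mirror argument gives $\ln\chi_-=-\ln d_1+O(\ell)$. Thus
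\begin{equation}
\ln\chi_\pm(\epsilon)=\pm N\Lambda(\epsilon)+o(N)\quad\text{uniformly on } I .
\label{chi}
\end{equation}
By Eq.~(\ref{w}), both $1-w_+$ and $w_-$ equal $e^{-2N\Lambda(\mu)+o(N)}$. Statement (V) now follows from (II).

During the full sweep, distant wells of a disordered chain can be nearly degenerate. This is avoided by a {\em moving pulse}. Raise bonds $1,\dots,\ell$ in turn. Then alternately raise the next bond on the right and lower the leftmost raised bond, until the last $\ell$ bonds are the raised ones. Lower these from left to right. By Eq.~(\ref{run}), this cycle coincides with the sweep wherever $\lambda\ge\mu-\delta$, so it is equally optimal in (II) and (V).

(VI) {\em In the setting of (V), let $\Gamma_L$, $1/\Gamma_L$ and $W$ grow at most polynomially in $N$. Then there are a period $\tau$ and an inverse temperature $\beta$, both polynomial in $N$, with the following property. Almost surely in the disorder, the moving pulse takes the empty chain back to the empty state with $n=1$, except with probability at most $e^{-2N\Lambda(\mu)+o(N)}$.}

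We first bound the level spacing whenever $\lambda\le\mu+\delta$. At each instant, the bonds that are not weak lie between two dots $m$ and $m+\ell+1$. By Eq.~(\ref{tail}) and its mirror image, $\psi$ decreases away from this region. With Eq.~(\ref{harnack}), it follows that $\psi_i\le D^{\ell+1}\psi_k$ for every $k$ between $m$ and $i$. It also follows that $\psi_k^2\ge1/G$ inside the region, where $G=ND^{2\ell+2}$ is polynomial in $N$.

We now use the standard path estimate for spectral gaps \cite{diaconis}. Write $\phi_1(j)=\psi_j\xi_j$, so that $\sum\psi_j^2\xi_j=0$ and $\sum\psi_j^2\xi_j^2=1$. Equation (\ref{eig}) gives $\lambda_1-\lambda_0=\sum_jc_j(\xi_j-\xi_{j+1})^2$. By the Cauchy--Schwarz inequality,
\[
1\le\sum_i\psi_i^2(\xi_i-\xi_m)^2\le(\lambda_1-\lambda_0)\sum_i\sum_j\frac{\psi_i^2}{c_j},
\]
where $j$ runs over the bonds between dots $m$ and $i$. There are at most $N^2$ terms, each at most $D^{2\ell+2}/a$. Hence
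\begin{equation}
\lambda_1-\lambda_0\ge2\Delta,\qquad\Delta\equiv\frac{a}{2NG}.
\label{gap}
\end{equation}

For large $N$ we have $\Delta<\delta$, and the cycle contains exactly two stages with $|\lambda-\mu|\le\Delta$. We insert a pause of length $t_p$ at the end of each, and give the ramps any polynomial duration. In the first stage, the intended jumps are those between the left lead and the ground orbital. In the first pause, only entry from the left into the ground orbital is intended. In the second stage they are the jumps between the ground orbital and the right lead, and in the second pause only exit to the right. Every other jump is a fault. If there is no fault, and the chain is occupied after the first pause and empty after the second, then $n=1$ and the chain ends empty.

Put $\Gamma=\Gamma_L+\Gamma_R$. Until something goes wrong, there are three kinds of fault.

A jump between the ground orbital and the wrong lead, during a stage or a pause, has a rate at most $\Gamma e^{-2N\Lambda(\mu)+o(N)}$. This follows from Eq.~(\ref{chi}), since $\psi_N^2\le\chi^{-2}$, $\psi_1^2\le\chi^2$ and $\Delta\to0$.

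Every other faulty lead jump either fills an orbital at or above $\mu+\Delta$, or empties the ground orbital at or below $\mu-\Delta$. For the excited orbitals this uses Eq.~(\ref{gap}). Since $\sum_k\gamma_k=\Gamma$, the total rate of these jumps is at most $\Gamma e^{-\beta\Delta}$.

Phonon absorption has a rate at most $We^{-2\beta\Delta}$.

During each pause, the relevant end dot lies in the pulse region, so the intended jump has a rate at least $\Gamma_{\min}/2G$, with $\Gamma_{\min}=\min(\Gamma_L,\Gamma_R)$. The total failure probability is thus at most
\begin{equation}
\tau\Gamma e^{-2N\Lambda(\mu)+o(N)}+\tau(\Gamma+W)e^{-\beta\Delta}+2e^{-\Gamma_{\min}t_p/2G}.
\end{equation}
The choice $\beta=2N\Lambda(\mu)/\Delta$ and $t_p=4N\Lambda(\mu)G/\Gamma_{\min}$ proves (VI). The lead rates may be taken as small as any inverse power of $N$, so that the level widths stay far below $\Delta$ and $1/\beta$. The degree of the polynomials does grow when the disorder is strong or the modulation is weak.

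Finally, we give an example with moderate parameters. Take $E_j=0$, $b=3a$, $\mu=-3a$ and $\Gamma_L=\Gamma_R$. Let $U_0=1$, $U_1=3$ and $U_{j+1}=3U_j-U_{j-1}$. Solving Eq.~(\ref{eig}) with $T_j=a$ for $j\ge2$ shows that the level crosses $\mu$ at $T_1^2=3a^2U_{N-1}/U_{N-2}<b^2$, where $\chi_+^2=U_{N-1}U_{N-2}/3$. The optimal error in the slow limit at zero temperature is
\begin{equation}
1-Q=\frac{6}{3+U_{N-1}U_{N-2}} .
\end{equation}
For ten dots, $U_9=6765$ and $U_8=2584$, so $1-Q\simeq3.4\times10^{-7}$ with an on/off ratio of only three. Each further dot divides the error by about $6.85$.

Here a single strong bond already gives $\lambda<\mu$, so the moving pulse with $\ell=1$ is optimal. At most two adjacent bonds then exceed $a$. Deleting their common dot leaves only weak bonds, and eigenvalue interlacing gives $\lambda_1\ge-2a$. While the electron is carried, the level spacing is therefore at least $a$, for any $N$. With $a=0.05$~meV this corresponds to about $0.6$~K, and $b=0.15$~meV remains well below the single-dot charging energy and level spacing of about $1$~meV quoted in Ref.~\cite{rb}.

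Our bounds concern pumps described by Eq.~(\ref{master}). They do not constrain photon-assisted schemes or others that drive coherent transitions between orbitals. The equation also omits higher orders in the lead coupling and nonadiabatic transitions between orbitals, which a device would add to the error in (VI). For the isolated chain, sufficiently smooth ramps make the latter decay as a stretched exponential of the ramp time, on a scale polynomial in the inverse gap \cite{nenciu}. We have not proved a combined estimate for the open chain.

In conclusion, pumping by the inner tunnel couplings of a dot chain requires neither vanishing couplings nor protection from relaxation. A single left-to-right sweep is the optimal adiabatic cycle for every chain, and it can be applied without knowing the individual levels. Its accuracy is limited by the on/off ratio for three dots and can be made arbitrarily high for four. In long disordered chains the error decays exponentially, at twice the Lyapunov exponent of the weak chain at the Fermi energy.

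\end{document}
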